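\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Galois groups and quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and let $G_F$ be the absolute Galois group of a field $F$ with a primitive $q$th root of unity.
Efrat and Min\'a\v c found the smallest quotient of $G_F$ from which the ring $H^*(G_F,\dbZ/q)$ is recovered by inflation.
We give a short proof of their theorem, for all $q$ and all such $F$.
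Its group-theoretic part is one explicit formula for a $1$-cochain.
The same formula shows that the cup product determines this quotient, and that the quotient is cut out by Heisenberg representations.
\end{abstract}

\maketitle

\section{Introduction}
Fix a power $q=p^s>1$ of a prime $p$.
Given a profinite group $G$, write $H^*(G)$ for its cohomology ring with trivial coefficients $\dbZ/q$, and $H^*(G)_\dec$ for the subring generated by $H^1(G)$.
Put $\delta=1$ if $p$ is odd and $\delta=2$ if $p=2$, and let
\[
G^{(2)}=G^q[G,G],\qquad G_{(3)}=G^{\delta q}[G^{(2)},G],\qquad G_{[3]}=G/G_{(3)}.
\]
Throughout, $F$ is a field with a primitive $q$th root of unity, $G_F$ is its absolute Galois group, and $G_F(p)$ is the maximal pro-$p$ quotient of $G_F$.
The purpose of this note is to give a direct proof of the main theorem of Efrat and Min\'a\v c \cite{EM17}:

\begin{thmA}
A closed normal subgroup $N$ of $G_F$ lies in $(G_F)_{(3)}$ if and only if
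$\inf\colon H^*(G_F/N)_\dec\to H^*(G_F)$ is bijective.
\end{thmA}

The proof occupies \S\S\ref{quadratic}--\ref{minimal}.
In \S\S\ref{isomorphisms}--\ref{intersection} we also obtain the three theorems which accompany it in \cite{EM17}.

\begin{thmB}
The group $(G_F)_{[3]}$ can be reconstructed from the cup product $H^1(G_F)\times H^1(G_F)\to H^2(G_F)$.
\end{thmB}

\begin{thmC}
For fields $F_1,F_2$ as above and a continuous homomorphism $\pi\colon G_{F_1}(p)\to G_{F_2}(p)$, consider the induced maps
\[
\pi_{[3]}\colon (G_{F_1})_{[3]}\to(G_{F_2})_{[3]},\qquad
\pi^*\colon H^*(G_{F_2}(p))\to H^*(G_{F_1}(p)).
\]
If one of $\pi$, $\pi_{[3]}$, $\pi^*$ is bijective, then all three are.
\end{thmC}

\begin{thmD}
Let $q=p$ be odd, and let $H_{p^3}$ be the Heisenberg group of order $p^3$.
The open normal subgroups of $G_F$ with quotient $\dbZ/p$ or $H_{p^3}$ have intersection $(G_F)_{(3)}$.
\end{thmD}

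The field-theoretic input is the same as in \cite{EM17}, namely Kummer theory and the norm residue theorem of Rost and Voevodsky.
Input of this depth cannot be avoided, since the case $N=1$ of Theorem A is the surjectivity of the norm residue map.
What we simplify is the group theory, which forms the body of \cite{EM17}.
There one constructs, by transgression, a duality between $G^{(2)}/G_{(3)}$ and a subgroup of $H^2(G/G^{(2)})$.
This requires free pro-$p$ groups, a basis of $H^2((\dbZ/q)^I)$ consisting of cup products and Bockstein elements, and a local-global criterion for decomposability.

None of these is used here.
We work with the $1$-cochains $f\colon G\to\dbZ/q$ whose coboundary is a sum of products of characters, and call them \textsl{quadratic maps}.
They are the witnesses for the relations among cup products, so Theorem A comes down to showing that their common zero set is $G_{(3)}$.
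That they vanish on $G_{(3)}$ is immediate.
For the converse we write down the required map: in a suitable finite quotient it is
\[
f(x_1^{a_1}\cdots x_n^{a_n}z)=\lambda(z)+\sum_ic_i\binom{a_i}2,
\]
where $z$ is central and $\lambda$ is a character.
The binomial terms are needed only for $p=2$.

Several ingredients come from earlier work.
Quadratic maps are polynomial maps of degree $\leq2$ in the sense of Passi \cite{Pas68}, and extending a central character to a polynomial map by means of a normal form is a classical device in the theory of dimension subgroups.
Indeed, for finite groups the description of the common zero set in \S\ref{quadratic} is a special case of the known computation of the third dimension subgroup modulo $q$ (\cite{San72}, \cite{PS74}; see also \cite[Th.~2.2]{Har07}).
We do not use that computation.
The observation made here is that the case relevant to fields has a proof of a few lines, and that Theorems A--D follow from it directly.
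The reduction of Theorem A to degree $2$ is due to Chebolu, Efrat and Min\'a\v c \cite{CEM12}, the isomorphism criterion in \S\ref{isomorphisms} to Serre \cite{Ser65}, and the passage from cochains to unipotent matrices in \S\ref{intersection} to Dwyer \cite{Dwy75}.

Theorem D was later rederived by Efrat from more general results on the Zassenhaus filtration (\cite{Efr14}, \cite{Efr23}).
For the larger quotient of $G_F$ by the third term $G_F^{(3)}$ of the descending $q$-central sequence, which is studied in \cite{CEM12} and \cite{EM17} but not here, Nguyen Quang Do \cite{Ngu12} gave simplified Kummer-theoretic proofs.
Topaz \cite{Top17} used transgression to describe $G_F^{(2)}/G_F^{(3)}$ by functions on a set of cohomological relations, and related it to Heisenberg groups over $\dbZ/q$.
Theorems \ref{model} and \ref{kernels} below are close in spirit to his results.

\section{Preliminaries}
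\subsection*{A) Profinite groups}
Subgroups of profinite groups are closed, generation is topological, and all maps are continuous.
Our commutator is $[h,g]=h^{-1}g^{-1}hg$, so that $hg=gh[h,g]$.
We put $G^{[2]}=G/G^{(2)}$.

One has $G_{(3)}\leq G^{(2)}$, and an epimorphism $G\to\bar G$ maps these subgroups onto $\bar G_{(3)}$ and $\bar G^{(2)}$, respectively.
The group $G_{[3]}$ has exponent dividing $\delta q$.
Hence it is pro-$p$, and $G(p)_{[3]}=G_{[3]}$.
By the Frattini argument, a subset of a pro-$p$ group $P$ generates $P$ as soon as it generates $P^{[2]}$.

\subsection*{B) Profinite cohomology}
By a \textbf{character} of $G$ we mean an element of $H^1(G)=\Hom(G,\dbZ/q)$, the Pontryagin dual of $G^{[2]}$.
The common kernel of all characters is $G^{(2)}$.
So for a normal subgroup $N$, the map $\inf\colon H^1(G/N)\to H^1(G)$ is bijective exactly when $N\leq G^{(2)}$.

Let
\[
R(G)=\Ker\bigl(\cup\colon H^1(G)\otimes H^1(G)\to H^2(G)\bigr).
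\]
The image in $H^2(G)$ of a tensor $b=\sum_k\chi_k\otimes\psi_k$ is the class of the cocycle $b(g,h)=\sum_k\chi_k(g)\psi_k(h)$.
By the definition of a coboundary, $b\in R(G)$ if and only if there is a map $f\colon G\to\dbZ/q$ with
\begin{equation}
\label{primitive}
f(gh)=f(g)+f(h)+b(g,h)\qquad\text{for all }g,h\in G.
\end{equation}
We then call $f$ a \textbf{primitive} of $b$.
It is unique up to adding a character.
A \textbf{quadratic map} on $G$ is a primitive of some $b\in R(G)$.
Characters are quadratic maps, and so are pullbacks of quadratic maps along homomorphisms.

\subsection*{C) Galois cohomology}
Fix a primitive $q$th root of unity $\zeta\in F$.
It identifies $\mu_q$ with $\dbZ/q$, and gives the Kummer isomorphism $F^\times/(F^\times)^q\to H^1(G_F)$, $a\mapsto(a)$.
We need two standard facts.

\begin{thm}
\label{fields}
\begin{enumerate}
\item[(i)]
$H^1(G_F)$ is a free $\dbZ/q$-module; dually, $G_F^{[2]}\cong(\dbZ/q)^I$ for some set $I$.
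\item[(ii)]
The cup product maps the tensor algebra of the $\dbZ/q$-module $H^1(G_F)$ onto $H^*(G_F)$.
Its kernel is the two-sided ideal generated by the tensors $(a)\otimes(1-a)$, $a\in F\setminus\{0,1\}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)\quad
Having finite exponent, $F^\times/(F^\times)^q$ is a direct sum of cyclic groups \cite[Th.~6]{Kap69}.
If $a^p=c^q$ in $F^\times$, then $a=(c\zeta^k)^{q/p}$ for some $k$.
So every element of order $p$ in $F^\times/(F^\times)^q$ is a $(q/p)$th power, and each nontrivial cyclic summand has order $q$.

(ii)\quad
This is the norm residue theorem $K^M_*(F)/q\cong H^*(G_F)$ (\cite{Voe11}, \cite{HW19}; in degree $2$, \cite{MS82}), with the definition of Milnor $K$-theory written out.
\end{proof}

\section{Quadratic maps}
\label{quadratic}
Let $G$ be a profinite group.
The next two statements identify the common zero set of its quadratic maps.

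\begin{lem}
\label{vanishing}
Every quadratic map $f$ on $G$ vanishes on $G_{(3)}$ and is constant on its cosets.
\end{lem}
\begin{proof}
Let $f$ be a primitive of $b$, and let $g\in G$, $z\in G^{(2)}$.
By (\ref{primitive}),
\begin{equation}
\label{additive}
f(gz)=f(g)+f(z)=f(zg).
\end{equation}
In particular, $f$ is a homomorphism on $G^{(2)}$, and $zg=gz[z,g]$ gives $f([z,g])=0$.
By induction, $f(g^m)=mf(g)+\binom m2b(g,g)$ for $m\geq1$, and this is $0$ for $m=\delta q$.
Hence $f$ vanishes on $G_{(3)}$.
The last assertion now follows from (\ref{additive}).
\end{proof}

\begin{prop}
\label{separation}
Suppose that $G^{[2]}\cong(\dbZ/q)^I$.
For every $\sigma\in G\setminus G_{(3)}$ there is a quadratic map $f$ on $G$ with $f(\sigma)\neq0$.
\end{prop}
\begin{proof}
If $\sigma\notin G^{(2)}$, a character will do, so let $\sigma\in G^{(2)}$.

We first pass to a finite quotient.
Take an open normal subgroup $U\geq G_{(3)}$ with $\sigma\notin U$.
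The open subgroup $UG^{(2)}$ contains the kernel $W$ of the projection $G\to(\dbZ/q)^J$ for some finite $J\subseteq I$.
As $G^{(2)}\leq W\leq UG^{(2)}$, we have $(U\cap W)G^{(2)}=W$.
Replacing $G$ by $G/(U\cap W)$, we may therefore assume that
\[
G\text{ is finite},\qquad G_{(3)}=1,\qquad G^{[2]}\cong(\dbZ/q)^n.
\]

Now $Z=G^{(2)}$ is central, so the commutator is bimultiplicative.
Since $[g,h]^q=[g^q,h]=1$ and $(g^q)^\delta=1$, the exponent of $Z$ divides $q$.
Hence there is a character $\lambda\colon Z\to\dbZ/q$ with $\lambda(\sigma)\neq0$.
Lift a basis of $G^{[2]}$ to $x_1,\ldots,x_n\in G$, and let $\chi_1,\ldots,\chi_n$ be the dual characters.
The element $\lambda(x_i^q)$ lies in the $\delta$-torsion of $\dbZ/q$, which is generated by $q/\delta\equiv\binom q2$.
So we may write $\lambda(x_i^q)=c_i\binom q2$ with $c_i\in\dbZ/q$.
Define
\begin{equation}
\label{formula}
f(x_1^{a_1}\cdots x_n^{a_n}z)=\lambda(z)+\sum_{i=1}^nc_i\binom{a_i}2
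\qquad(a_i\in\dbZ,\ z\in Z).
\end{equation}
We check that $f$ is well defined and quadratic, using both times the identity $\binom{a+a'}2=\binom a2+\binom{a'}2+aa'$.

Every $g\in G$ has an expression as in (\ref{formula}), and $a_i\equiv\chi_i(g)\pmod q$.
Two expressions for $g$ are thus linked by moves $(a_i,z)\mapsto(a_i+q,\,x_i^{-q}z)$ and their inverses.
Such a move changes the right-hand side by $-\lambda(x_i^q)+c_i\binom q2=0$.
So $f$ is well defined, and $f(\sigma)=\lambda(\sigma)\neq0$.

For $g=x_1^{a_1}\cdots x_n^{a_n}z$ and $h=x_1^{a'_1}\cdots x_n^{a'_n}z'$ we have
\[
gh=x_1^{a_1+a'_1}\cdots x_n^{a_n+a'_n}\cdot zz'\prod_{i>j}[x_i,x_j]^{a_ia'_j},
\]
and therefore
\[
f(gh)-f(g)-f(h)=\sum_{i>j}\lambda([x_i,x_j])\,\chi_i(g)\chi_j(h)+\sum_ic_i\,\chi_i(g)\chi_i(h).
\]
This has the form (\ref{primitive}).
\end{proof}

\begin{rem}
The hypothesis on $G^{[2]}$ is automatic when $q=p$, but cannot be dropped in general.
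Take $p$ odd, $q=p^2$ and $G=H_{p^3}$, so that $G_{(3)}=1$.
All characters have values in $p\dbZ/p^2\dbZ$, so every cocycle $b(g,h)$ is zero.
Thus all quadratic maps are characters, and vanish on the center of $G$.
\end{rem}

\section{The minimal quotient that determines cohomology}
\label{minimal}

\begin{proof}[Proof of Theorem A]
Write $G=G_F$.
Each of the two conditions implies that $N\leq G^{(2)}$; for the bijectivity of inflation this is seen in degree $1$.
So we may assume that $N\leq G^{(2)}$, and identify $H^1(G/N)$ with $H^1(G)$.
Let $T$ be the tensor algebra of this module, and consider the ring homomorphisms
\[
T\longrightarrow H^*(G/N)_\dec\xrightarrow{\ \inf\ }H^*(G).
\]
The first is onto by definition.
By Theorem \ref{fields}(ii), the composite is onto and its kernel is generated by $R(G)$.
Hence $\inf$ is bijective if and only if $R(G)\subseteq R(G/N)$.

If $N\leq G_{(3)}$, then by Lemma \ref{vanishing} a primitive of any $b\in R(G)$ factors through $G/N$.
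Thus $R(G)\subseteq R(G/N)$.

Conversely, suppose that $R(G)\subseteq R(G/N)$.
Then every quadratic map on $G$ is the sum of a character and the pullback of a quadratic map on $G/N$.
Both summands vanish on $N$.
By Theorem \ref{fields}(i) and Proposition \ref{separation}, $N\leq G_{(3)}$.
\end{proof}

\section{Isomorphisms}
\label{isomorphisms}
Theorem C follows from Theorem A by the standard arguments of \cite[\S8]{CEM12} and \cite[Lemma 2]{Ser65}, which we include for completeness.

\begin{proof}[Proof of Theorem C]
The kernel $M$ of $G_F\to G_F(p)$ is the absolute Galois group of the maximal $p$-extension of $F$, and $H^1(M)=0$.
By Theorem \ref{fields}(ii) for that field, $H^r(M)=0$ for all $r\geq1$.
By the Hochschild--Serre spectral sequence, $\inf\colon H^*(G_F(p))\to H^*(G_F)$ is bijective.
With $G_i=G_{F_i}(p)$, Theorem A therefore shows that the inflations
\[
H^*((G_i)_{[3]})_\dec\longrightarrow H^*(G_i),\qquad i=1,2,
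\]
are bijective.
They commute with the maps induced by $\pi$.
So if $\pi_{[3]}$ is bijective, then so is $\pi^*$.

Next suppose that $\pi^*$ is bijective.
Dualizing in degree $1$, we see that $G_1^{[2]}\to G_2^{[2]}$ is bijective, so $\pi$ is onto.
Let $N$ be its kernel.
The exact sequence
\[
H^1(G_2)\xrightarrow{\sim}H^1(G_1)\to H^1(N)^{G_1}\to H^2(G_2)\xrightarrow{\sim}H^2(G_1)
\]
gives $H^1(N)^{G_1}=0$.
A pro-$p$ group has a nonzero fixed element in every nonzero discrete $p$-primary module.
Hence $H^1(N)=0$, so $N=1$ and $\pi$ is bijective.

Finally, if $\pi$ is bijective, then clearly so is $\pi_{[3]}$.
\end{proof}

\section{Recovering the quotient from cohomology}
\label{recovering}
We prove Theorem B by exhibiting a model of $G_{[3]}$.
Let $H$ be a free $\dbZ/q$-module with basis $(\chi_i)_{i\in I}$, and let $R$ be a submodule of $H\otimes H$.
The set $\Hom(H,\dbZ/q)\times\Hom(R,\dbZ/q)$, with the topology of pointwise convergence, is a profinite group under
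\[
(u,\alpha)(v,\beta)=\bigl(u+v,\ \alpha+\beta+(u\otimes v)|_R\bigr),
\]
where $(u\otimes v)(\chi\otimes\psi)=u(\chi)v(\psi)$.
Let $v_i\in\Hom(H,\dbZ/q)$ be the coordinate functions of the basis, and let $\Gamma(H,R)$ be the subgroup generated by the elements $(v_i,0)$, $i\in I$.

\begin{thm}
\label{model}
Let $G$ be a profinite group such that $H=H^1(G)$ is a free $\dbZ/q$-module.
Then $G_{[3]}\cong\Gamma(H,R(G))$, for any choice of basis of $H$.
\end{thm}
\begin{proof}
Identify $G^{[2]}$ with $\Hom(H,\dbZ/q)$.
Lift the $v_i$ to elements $x_i\in G$ by a continuous section of $G\to G^{[2]}$ preserving the identity \cite[Ch.~I, \S1.2, Prop.~1]{Ser02}.
Every neighborhood of $1$ then contains all but finitely many $x_i$.

Let $f$ be a primitive of $b\in R(G)$.
As $f(1)=0$, almost all $f(x_i)$ are zero.
Thus $f_b=f-\sum_if(x_i)\chi_i$ is defined, and is the unique primitive of $b$ which vanishes at every $x_i$.
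By uniqueness, $f_b$ is linear in $b$.
By (\ref{primitive}),
\[
\Phi(g)=\bigl(\chi\mapsto\chi(g),\ \ b\mapsto f_b(g)\bigr)
\]
is a continuous homomorphism from $G$ to the group defined above, and $\Phi(x_i)=(v_i,0)$.
The quadratic maps on $G$ are exactly the sums $f_b+\chi$.
So $\Ker(\Phi)=G_{(3)}$, by Lemma \ref{vanishing} and Proposition \ref{separation}.
The $x_i$ generate the pro-$p$ group $G_{[3]}$, so the image of $\Phi$ is $\Gamma(H,R(G))$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The cup product determines $R(G_F)$.
Now apply Theorems \ref{fields}(i) and \ref{model}.
\end{proof}

\section{$G_{(3)}$ as an intersection}
\label{intersection}
Let $\dbU_3(\dbZ/q)$ be the group of upper unitriangular $3\times3$ matrices over $\dbZ/q$.
Multiplying matrices, one sees that a map
\begin{equation}
\label{matrix}
\rho=\begin{pmatrix}1&\chi&f\\0&1&\psi\\0&0&1\end{pmatrix}\colon G\to\dbU_3(\dbZ/q)
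\end{equation}
is a homomorphism if and only if $\chi,\psi$ are characters and $f$ is a primitive of $\chi\otimes\psi$.
This gives a form of Theorem D for every prime power $q$.

\begin{thm}
\label{kernels}
$(G_F)_{(3)}$ is the intersection of the kernels of all homomorphisms $G_F\to\dbU_3(\dbZ/q)$.
\end{thm}
\begin{proof}
By Theorem \ref{fields}(ii) in degree $2$, the module $R(G_F)$ is spanned by tensors of the form $\chi\otimes\psi$.
Hence the entries $\chi,\psi,f$ of the homomorphisms (\ref{matrix}) span the module of all quadratic maps on $G_F$.
By Lemma \ref{vanishing}, Proposition \ref{separation} and Theorem \ref{fields}(i), their common zero set is $(G_F)_{(3)}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $D$ be the intersection in question, with $D=G_F$ if the family is empty.
Both $\dbZ/p$ and $H_{p^3}$ embed in $\dbU_3(\dbZ/p)=H_{p^3}$, so $(G_F)_{(3)}\leq D$ by Theorem \ref{kernels}.
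As $p$ is odd, $H_{p^3}$ has exponent $p$, and its proper subgroups are elementary abelian.
Hence every homomorphism $G_F\to H_{p^3}$, whether onto or not, is trivial on $D$.
By Theorem \ref{kernels} again, $D\leq(G_F)_{(3)}$.
\end{proof}

\end{document}
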